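\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Nmax}{N_{\max}}
\newcommand{\Nmin}{N_{\min}}

\begin{document}

\title{\large\bf A Short Proof of Global Well-posedness for the 2D Zakharov--Kuznetsov Equation in Sobolev Spaces of Negative Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shan, Wang and Zhang proved that the Zakharov--Kuznetsov equation on $\R^2$ is globally well-posed in $H^s$ for $s>-\frac1{13}$. We give a short, self-contained proof. It uses the $I$-method without a correction term, and it needs no angular or Whitney decomposition. Both the local theory, which is originally due to Kinoshita, and the almost conservation law come from one trilinear estimate. That estimate follows from the Cauchy--Schwarz inequality, an elementary weighted Loomis--Whitney inequality and a few polynomial identities.
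\end{abstract}

\section{Introduction}

This paper concerns real-valued solutions of the Zakharov--Kuznetsov (ZK) equation in its symmetrized form,
\begin{equation}\label{ZK}
\left\{
\begin{aligned}
&\partial_tu+(\partial_x^3+\partial_y^3)u+(\partial_x+\partial_y)u^2=0,\qquad (x,y)\in\R^2,\ t\ge0,\\
&u(0)=u_0\in H^s(\R^2).
\end{aligned}\right.
\end{equation}
The equation goes back to \cite{ZK}, where it models ion-acoustic waves in a magnetized plasma. Smooth solutions conserve the mass $\|u(t)\|_{L^2}^2$ and an energy at the level of $H^1$. Neither quantity controls a solution whose data lie below $L^2$.

Faminskii \cite{F} solved the Cauchy problem in $H^1$. The local theory was extended to $s>\frac34$ by Linares and Pastor \cite{LP}, and to $s>\frac12$ by Gr\"unrock and Herr \cite{GH} and by Molinet and Pilod \cite{MP}. Kinoshita \cite{K} reached $s>-\frac14$, and hence global well-posedness in $L^2$. His bilinear estimate combines the nonlinear Loomis--Whitney inequality of \cite{BCW,BHT} with angular and Whitney decompositions of the resonant set.

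Global results below a conservation law are often obtained with the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT1,CKSTT2}. Shan, Wang and Zhang \cite{SWZ} used it to prove the following theorem.

\begin{theorem}\label{main}
For every $s>-\frac1{13}$, the problem \eqref{ZK} is globally well-posed in $H^s(\R^2)$.
\end{theorem}

\begin{remark}
Precisely, let $b>\frac12$ be sufficiently close to $\frac12$. For all $u_0\in H^s$ and $T>0$ there is a unique solution $u\in X^{s,b}_T\subset C([0,T];H^s)$. The map $u_0\mapsto u$ is Lipschitz on bounded subsets of $H^s$.
\end{remark}

The proof in \cite{SWZ} takes Kinoshita's estimate as an input and adds to the modified mass a cubic correction, truncated to non-resonant frequencies. It then needs a fixed time estimate, a quadrilinear estimate, and a long case analysis of the resonant remainder. Our proof differs in two ways.

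First, there is no correction term. The resonant remainder in \cite{SWZ} is bounded by $N^{-\frac14+}$, and we show that the whole increment of $\|Iu\|_{L^2}^2$ obeys this bound. The trilinear estimate that gives this (Proposition \ref{tri}) also gives the local theory, so we quote no multilinear estimate from \cite{K} or \cite{SWZ}.

Second, the trilinear estimate is proved with no decomposition finer than the dyadic one. As found in \cite{K}, the transversality of three interacting waves is measured by a product $PQ$ of two quadratic polynomials. We prove a global Loomis--Whitney inequality with the weight $|PQ|^{1/2}$ (Lemma \ref{LW}). Since it requires no localization, no almost orthogonality has to be checked. Where $P$ or $Q$ is small, we use that polynomial as a coordinate and apply the Cauchy--Schwarz inequality. Two identities (Lemma \ref{alg}) show that the Jacobian is large enough when a suitable one of the three frequencies is held fixed.

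Several ingredients come from earlier work. The idea of balancing a Loomis--Whitney bound against a bilinear bound is Kinoshita's. The observation that the two factors of the transversality need not be treated as small simultaneously appears in \cite{SWZ}, as does a symbol bound of the form \eqref{M3}. Proofs of convolution inequalities by two applications of Cauchy--Schwarz and a change of variables were given by Ionescu, Kenig and Tataru \cite{IKT} and by Koch and Steinerberger \cite{KS}. Inequalities with a transversality weight and a constant depending only on degrees were proved in much greater generality by Duncan \cite{D}, so we claim no novelty for the statement of Lemma \ref{LW}. Our proof inserts a planar inequality (Lemma \ref{wedge}) into the argument of \cite{IKT,KS}. The only results used without proof are the standard linear estimates in $X^{s,b}$, the area formula and B\'ezout's theorem.

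\medskip
\textbf{Organization of the paper.} Section 2 sets up the spaces and proves two general convolution bounds. Section 3 states the trilinear estimate and derives Theorem \ref{main} from it. Section 4 proves the trilinear estimate.

\medskip
We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. We set $\la z\ra=(1+|z|^2)^{1/2}$, and $v\wedge v'=\det(v,v')$ for $v,v'\in\R^2$. The Fourier variables are $\zeta=(\xi,\eta)$ and $\lambda=(\tau,\zeta)$. The space-time Fourier transform is $\widehat u$, and the spatial one is $\widehat u^{\,xy}$. The function $\chi\in C_0^\infty(-2,2)$ is real and equals $1$ on $[-1,1]$.

\section{Function spaces and some estimates}

Let $\sigma(\lambda)=\tau-\xi^3-\eta^3$ and $U(t)=e^{-t(\partial_x^3+\partial_y^3)}$. Define
\[
\|F\|_b=\|\la\sigma\ra^bF\|_{L^2(\R^3)},\qquad \|u\|_{X^{s,b}}=\|\la\zeta\ra^s\widehat u\|_b .
\]
The space $X^{s,b}_T$ consists of restrictions to $0\le t\le T$, with the quotient norm. For the following standard facts see \cite[Section 2]{GTV} and \cite[Section 2.6]{Tbook}.

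\begin{lemma}\label{lin}
Let $s\in\R$, $0\le b'<\frac12<b\le1-b'$ and $0<\delta\le1$. Then $X^{s,b}$ embeds in the bounded continuous functions from $\R$ to $H^s$, and
\begin{gather}
\|\chi(t)U(t)u_0\|_{X^{s,b}}\lesssim\|u_0\|_{H^s},\label{lin1}\\
\Big\|\chi(t/\delta)\int_0^tU(t-t')f(t')\,dt'\Big\|_{X^{s,b}}\lesssim\delta^{1-b-b'}\|f\|_{X^{s,-b'}},\label{lin2}\\
\|1_{[0,\delta]}(t)u\|_{X^{s,b'}}\lesssim\|u\|_{X^{s,b}}.\label{lin3}
\end{gather}
\end{lemma}

From now on $b>\frac12$, so that $\la\cdot\ra^{-2b}$ is integrable on $\R$. Let
\[
\Gamma=\{(\lambda_1,\lambda_2,\lambda_3)\in(\R^3)^3:\lambda_1+\lambda_2+\lambda_3=0\},
\]
with the measure $d\lambda_i\,d\lambda_j$ for any $i\ne j$. For a function $a$ on $\Gamma$ and nonnegative functions $F_1,F_2,F_3$ on $\R^3$, put
\[
\Lambda(a)=\int_\Gamma|a|\,F_1(\lambda_1)F_2(\lambda_2)F_3(\lambda_3).
\]
Let $w=\la\sigma\ra^{-2b}$ and $p=(\xi^2,\eta^2)$, so that $\nabla\sigma=(1,-3p)$. We write $\sigma_j,w_j,p_j$ for the values at $\lambda_j$. The letters $i,j,k$ denote a permutation of $1,2,3$.

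If $\Phi:\R^3\to\R^3$ is a polynomial map of degree at most three and $h\ge0$, then
\begin{equation}\label{area}
\int_{\R^3}h(\Phi(\lambda))\,|\det D\Phi(\lambda)|\,d\lambda\le27\int_{\R^3}h .
\end{equation}
Indeed, a solution of $\Phi(\lambda)=z$ at which $\det D\Phi\neq0$ is isolated in $\mathbb C^3$. By B\'ezout's theorem there are at most $27$ such solutions, and the area formula gives \eqref{area}.

Let $G$ be a polynomial in $\zeta_1,\zeta_2,\zeta_3$. On $\Gamma$, with $\zeta_k$ fixed, we regard $G$ as a function of $\zeta_i$ and define
\[
J_kG=(p_j-p_i)\wedge\nabla_{\zeta_i}G=(\xi_j^2-\xi_i^2)\,\partial_{\eta_i}G-(\eta_j^2-\eta_i^2)\,\partial_{\xi_i}G .
\]
This is unchanged if $i$ and $j$ are exchanged. Our first bound is the usual Cauchy--Schwarz estimate; compare \cite{T}.

\begin{lemma}\label{CS}
For every $a$,
\begin{equation}\label{CS1}
\Lambda(a)\le\sup_{\lambda_k}\Big(\int|a|^2w_iw_j\,d\lambda_i\Big)^{1/2}\|F_i\|_b\|F_j\|_b\|F_k\|_0 .
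\end{equation}
If $G$ has degree at most two and $\rho>0$, then
\begin{equation}\label{CS2}
\Lambda\big(|J_kG|^{1/2}1_{\{|G|\le\rho\}}\big)\lesssim\rho^{1/2}\|F_i\|_b\|F_j\|_b\|F_k\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{CS1}, apply Cauchy--Schwarz in $\lambda_i$ and then in $\lambda_k$. For fixed $\lambda_k$, the map $\lambda_i\mapsto(\sigma_i,\sigma_j,G)$ has Jacobian of modulus $3|J_kG|$. So \eqref{area} gives $\int|J_kG|1_{\{|G|\le\rho\}}w_iw_j\,d\lambda_i\lesssim\rho$, and \eqref{CS2} follows from \eqref{CS1}.
\end{proof}

The second bound needs a version of Cauchy--Schwarz for the wedge product. It is proved by choosing an Auerbach basis, a classical device of convex geometry.

\begin{lemma}\label{wedge}
If $V,W:\R^3\to\R^2$ are integrable, then
\[
\Big(\int|V(\lambda)\wedge W(\lambda)|^{1/2}d\lambda\Big)^2\le2\iint|V(\lambda)\wedge W(\lambda')|\,d\lambda\,d\lambda'.
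\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$, consider the norm $q(v)=\varepsilon|v|+\int|v\wedge W(\lambda')|\,d\lambda'$ on $\R^2$. Choose $e_1,e_2$ in its closed unit ball with $|e_1\wedge e_2|$ maximal. By Cramer's rule, every $v$ can be written as $c_1e_1+c_2e_2$ with $|c_1|,|c_2|\le q(v)$. Hence
\[
|V\wedge W|\le q(V)\big(|e_1\wedge W|+|e_2\wedge W|\big).
\]
The second factor has integral at most $2$. By Cauchy--Schwarz, the left side of the lemma is at most $2\int q(V)$. Now let $\varepsilon\to0$.
\end{proof}

On $\Gamma$ we define
\[
P=\xi_1\eta_2-\xi_2\eta_1,\qquad Q=\xi_1\eta_1+\xi_2\eta_2+\xi_3\eta_3 .
\]
Substituting $\zeta_3=-\zeta_1-\zeta_2$ and expanding gives the factorization from \cite{K},
\begin{equation}\label{PQ}
(p_1-p_3)\wedge(p_2-p_3)=-PQ .
\end{equation}

\begin{lemma}[Weighted Loomis--Whitney inequality]\label{LW}
We have
\[
\Lambda(|PQ|^{1/2})\lesssim\|F_1\|_b\|F_2\|_b\|F_3\|_b.
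\]
\end{lemma}

\begin{proof}
Write $F_j=w^{1/2}g_j$. By monotone convergence we may assume that the $g_j$ are bounded with compact support. For fixed $\lambda_3$, and with $\lambda_2=-\lambda_1-\lambda_3$, consider the functions of $\lambda_1$
\[
V=g_1(\lambda_1)^2\,w_2\,(p_2-p_3),\qquad W=g_2(\lambda_2)^2\,w_1\,(p_1-p_3).
\]
By \eqref{PQ} and Lemma \ref{wedge}, the function
\[
H(\lambda_3)=\int|PQ|^{1/2}F_1(\lambda_1)F_2(\lambda_2)\,d\lambda_1=\int|V\wedge W|^{1/2}d\lambda_1
\]
satisfies
\[
H(\lambda_3)^2\le2\iint g_1(\lambda_1)^2g_2(\lambda_2')^2\,w_2w_1'\,|(p_2-p_3)\wedge(p_1'-p_3)|\,d\lambda_1\,d\lambda_2'.
\]
Here $w_1'$ and $p_1'$ are the values at $\lambda_1'=-\lambda_2'-\lambda_3$.

Multiply by $w_3$ and integrate in $\lambda_3$, keeping $\lambda_1$ and $\lambda_2'$ fixed. The components of the map
\[
\lambda_3\mapsto\big(\sigma(\lambda_3),\,\sigma(\lambda_2),\,\sigma(\lambda_1')\big)
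\]
have gradients $(1,-3p_3)$, $(-1,3p_2)$ and $(-1,3p_1')$. Its Jacobian is therefore $9(p_2-p_3)\wedge(p_1'-p_3)$. By \eqref{area},
\[
\int w_3H^2\,d\lambda_3\lesssim\Big(\int_\R\la z\ra^{-2b}dz\Big)^3\|g_1\|_{L^2}^2\|g_2\|_{L^2}^2 .
\]
Since $\Lambda(|PQ|^{1/2})=\int g_3\,w_3^{1/2}H\,d\lambda_3$, Cauchy--Schwarz completes the proof.
\end{proof}

\section{Almost conservation law}

Fix parameters with
\begin{equation}\label{par}
\alpha,\theta>0,\qquad\alpha+4\theta<\tfrac14,\qquad\tfrac12<b<\tfrac1{2-\theta},\qquad b'=(1-\theta)b .
\end{equation}
Then $b+b'<1$ and $0<b'<\frac12$. Implicit constants may depend on these parameters.

Let $A_1=\{|\zeta|<2\}$, and let $A_M=\{M\le|\zeta|<2M\}$ for dyadic $M\ge2$. Given dyadic $N_1,N_2,N_3\ge1$, we write $\Nmax$ and $\Nmin$ for the largest and the smallest. If $\Gamma$ contains a point with $\zeta_j\in A_{N_j}$ for all $j$, then the two largest of the $N_j$ are comparable. We consider only such triples. Finally, let
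\[
\ell=(\xi_1+\eta_1,\ \xi_2+\eta_2,\ \xi_3+\eta_3)\in\R^3 .
\]
The following estimate is proved in Section 4.

\begin{proposition}[Trilinear estimate]\label{tri}
Let $F_j\ge0$ be supported in $\R\times A_{N_j}$, and let $0<K\le\Nmax$. Suppose that $|a|\lesssim\min(K,|\ell|)$ at the points of $\Gamma$ where $\zeta_j\in A_{N_j}$ for all $j$. Then
\[
\Lambda(a)\lesssim\Big(\frac K{\Nmax}\Big)^{3/4}\Nmin^{-1/4}\min(N_1,N_2)^{3\theta}\,\|F_1\|_b\|F_2\|_b\|F_3\|_{b'} .
\]
\end{proposition}

For $N\ge1$, let $I$ be the spatial Fourier multiplier with symbol
\[
m(\zeta)=m(|\zeta|)=\min\{1,(N/|\zeta|)^\alpha\},
\]
and write $m_j=m(\zeta_j)$. As functions of $M\ge1$, $m(M)$ is nonincreasing and $M^{1/2}m(M)$ is nondecreasing. Also $m(M)\ge M^{-\alpha}$, and $m\sim m(M)$ on $A_M$. Implicit constants below do not depend on $N$.

\begin{proposition}[Bilinear estimate]\label{bil}
For $r\ge0$,
\[
\|(\partial_x+\partial_y)I(uv)\|_{X^{r,-b'}}\lesssim\|Iu\|_{X^{r,b}}\|Iv\|_{X^{0,b}}+\|Iu\|_{X^{0,b}}\|Iv\|_{X^{r,b}} .
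\]
\end{proposition}

\begin{proof}
By duality and $\la\zeta_3\ra^r\lesssim\la\zeta_1\ra^r+\la\zeta_2\ra^r$, it suffices to show that
\[
\Lambda\Big(\frac{(\xi_3+\eta_3)m_3}{m_1m_2}\Big)\lesssim\|F_1\|_b\|F_2\|_b\|F_3\|_{b'} .
\]
Decompose each $F_j$ dyadically, and assume by symmetry that $N_1\ge N_2$. Proposition \ref{tri} with $K=N_3$ bounds each piece with the constant
\[
\frac{m(N_3)}{m(N_1)m(N_2)}\Big(\frac{N_3}{\Nmax}\Big)^{3/4}\Nmin^{-1/4}N_2^{3\theta}.
\]
If $N_3\ge N_2$, then $N_3\sim N_1$, and this is $\lesssim N_2^{\alpha+3\theta-1/4}$. We sum in $N_2$ and apply Cauchy--Schwarz in $N_1\sim N_3$.

If $N_3<N_2$, then $N_1\sim N_2$. Since $N_3^{1/2}m(N_3)\le N_2^{1/2}m(N_2)$, the constant is again $\lesssim N_2^{\alpha+3\theta-1/4}$. For each $N_2$ there are $O(\log 2N_2)$ pairs $(N_1,N_3)$, so the sum converges.
\end{proof}

With $N=1$ and $r=0$, this is Kinoshita's estimate in $H^{-\alpha}$ for any $0<\alpha<\frac14$. As usual, it defines the nonlinearity for rough $u$ by continuity.

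\begin{proposition}[Modified local existence]\label{loc}
Let $s\ge-\alpha$. There is $\delta\in(0,1]$, independent of $N$, with the following property. If $u_0\in H^s$ and $\|Iu_0\|_{L^2}\le2$, there is $u\in X^{s,b}$ that solves \eqref{ZK} on $[0,\delta]$ and satisfies $\|Iu\|_{X^{0,b}}\lesssim1$. The map $u_0\mapsto u\in X^{s,b}$ is Lipschitz on $H^s$-bounded sets of such data.

Moreover, for any $T>0$ and any data, \eqref{ZK} has at most one solution in $X^{-\alpha,b}_T$.
\end{proposition}

\begin{proof}
Let $r=s+\alpha$. Choose $\kappa>0$ such that $\kappa\|Iu_0\|_{H^r}\le1$ on the given bounded set of data. The norm
\[
\|u\|_*=\|Iu\|_{X^{0,b}}+\kappa\|Iu\|_{X^{r,b}}
\]
is equivalent to that of $X^{s,b}$, with constants depending on $N$ and $\kappa$. Put
\[
B(u,v)=\chi(t/\delta)\int_0^tU(t-t')(\partial_x+\partial_y)(uv)(t')\,dt'.
\]
By \eqref{lin1}, \eqref{lin2} and Proposition \ref{bil},
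\[
\|\chi(t)U(t)u_0\|_*\lesssim1,\qquad\|B(u,v)\|_*\lesssim\delta^{1-b-b'}\|u\|_*\|v\|_*,
\]
uniformly in $N$ and $\kappa$. For small $\delta$, the map $u\mapsto\chi(t)U(t)u_0-B(u,u)$ is thus a contraction on a ball of radius $O(1)$ of real-valued functions. This gives existence and Lipschitz dependence.

Let $u,v\in X^{-\alpha,b}_T$ be solutions with the same data. The same estimates with $r=0$ and $N=1$ give, for $0<\delta'\le\min(1,T)$,
\[
\|u-v\|_{X^{-\alpha,b}_{\delta'}}\lesssim(\delta')^{1-b-b'}\|u+v\|_{X^{-\alpha,b}_T}\|u-v\|_{X^{-\alpha,b}_{\delta'}} .
\]
So $u=v$ on $[0,\delta']$ for small $\delta'$. Repeating the argument with the same $\delta'$ covers $[0,T]$.
\end{proof}

We take $\delta$ so small that Proposition \ref{loc} also holds for the indices $-\alpha$ and $3$.

\begin{proposition}[Almost conservation]\label{acl}
The solution in Proposition \ref{loc} satisfies
\[
\big|\,\|Iu(t)\|_{L^2}^2-\|Iu_0\|_{L^2}^2\big|\lesssim N^{-\frac14+4\theta},\qquad0\le t\le\delta .
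\]
\end{proposition}

\begin{proof}
By truncating $u_0$ in frequency and using continuous dependence in $H^{-\alpha}$, we may assume that $u\in X^{3,b}$. Then \eqref{ZK} and symmetrization give, with an absolute constant $c$,
\[
\frac d{dt}\|Iu\|_{L^2}^2=2\int u^2\,(\partial_x+\partial_y)I^2u\,dx\,dy=c\int_{\zeta_1+\zeta_2+\zeta_3=0}M_3\prod_{j=1}^3\widehat u^{\,xy}(t,\zeta_j).
\]
Here $M_3=f(\zeta_1)+f(\zeta_2)+f(\zeta_3)$ and $f(\zeta)=m(\zeta)^2(\xi+\eta)$. Integrate over $[0,t]$, attach the time cutoff to the third factor, and use Plancherel's theorem. The increment is then bounded by a constant times $\Lambda(M_3/(m_1m_2m_3))$, where
\[
F_1=F_2=|\widehat{Iu}|,\qquad F_3=|\widehat{1_{[0,t]}Iu}| .
\]
By Proposition \ref{loc} and \eqref{lin3}, $\|F_1\|_b\|F_2\|_b\|F_3\|_{b'}\lesssim1$.

Let $\zeta_j\in A_{N_j}$. If $\Nmax\le N/2$, then $M_3=\sum_j(\xi_j+\eta_j)=0$. In general,
\begin{equation}\label{M3}
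|M_3|\lesssim m(\Nmin)^2\min(\Nmin,|\ell|).
\end{equation}
The bound with $|\ell|$ holds term by term, and so does the bound with $\Nmin$ if $\Nmax\sim\Nmin$. Otherwise, suppose for instance that $N_3$ is much smaller than $N_1\sim N_2$. The function $f$ is odd and Lipschitz, with $|\nabla f|\lesssim m^2$. Hence
\[
|M_3|\le|f(\zeta_1)-f(\zeta_1+\zeta_3)|+|f(\zeta_3)|\lesssim m(N_3)^2N_3,
\]
which proves \eqref{M3}.

Now apply Proposition \ref{tri} with $K=\Nmin$. A dyadic piece with $\Nmax>N/2$ contributes at most a constant times
\[
\frac{m(\Nmin)\Nmin^{1/2}}{m(\Nmax)^2}\,\Nmax^{-\frac34+3\theta}\le\frac{\Nmax^{-\frac14+3\theta}}{m(\Nmax)}\lesssim N^{-\alpha}\Nmax^{\alpha-\frac14+3\theta}.
\]
For each value of $\Nmax$ there are $O(\log2\Nmax)=O(\Nmax^\theta)$ pieces. Since $\alpha+4\theta<\frac14$, the sum over $\Nmax>N/2$ is $O(N^{-\frac14+4\theta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
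Choose $0<\alpha<\frac1{13}$ with $-\alpha\le s$. Then $\frac{3\alpha}{1-\alpha}<\frac14$, so we can fix $\theta>0$ with
\begin{equation}\label{num}
\frac{3\alpha}{1-\alpha}<\frac14-4\theta .
\end{equation}
Take any $b$ as in \eqref{par}. Let $T,R>0$ and $\|u_0\|_{H^s}\le R$.

The equation is invariant under the scaling
\[
u_\mu(t,x,y)=\mu^2u(\mu^3t,\mu x,\mu y).
\]
For $0<\mu\le1$ we have $m(\mu\zeta)\lesssim(N/\mu)^\alpha\la\zeta\ra^{-\alpha}$, and therefore
\[
\|Iu_\mu(0)\|_{L^2}\lesssim\mu^{1-\alpha}N^\alpha R .
\]
Set $\mu=c_RN^{-\alpha/(1-\alpha)}$, with $c_R>0$ so small that $\|Iu_\mu(0)\|_{L^2}\le1$.

We apply Propositions \ref{loc} and \ref{acl} at the times $0,\frac\delta2,\delta,\dots$. Reaching the time $\mu^{-3}T$ takes $n\le C(R,T)N^{3\alpha/(1-\alpha)}$ steps. As long as $\|Iu_\mu\|_{L^2}\le2$, each step increases $\|Iu_\mu\|_{L^2}^2$ by at most $CN^{-\frac14+4\theta}$. By \eqref{num}, $CnN^{-\frac14+4\theta}\le1$ if $N=N(R,T)$ is large. By induction, $\|Iu_\mu\|_{L^2}^2\le2$ at every step, and all $n$ steps can be taken.

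The local solutions agree on the overlaps of their intervals, by uniqueness. A smooth partition of unity in time shows that $u_\mu\in X^{s,b}_{\mu^{-3}T}$. Undoing the scaling gives a solution $u\in X^{s,b}_T$, which is unique by Proposition \ref{loc}. The numbers $N$, $\mu$ and $n$ are the same for all data with $\|u_0\|_{H^s}\le R$. Composing the $n$ local solution maps therefore gives Lipschitz dependence on this ball.
\end{proof}

\section{Trilinear estimate}

We now prove Proposition \ref{tri}. Throughout this section we work on the part of $\Gamma$ where $\zeta_j\in A_{N_j}$ for all $j$. We normalize $|a|\le\min(K,|\ell|)$ and put
\[
\mathcal C=(K/\Nmax)^{3/4}\Nmin^{-1/4}.
\]
We begin with a crude bound, in which one function is measured only in $L^2$.

\begin{lemma}\label{crude}
We have $\Lambda(1)\lesssim\min(N_i,N_j)^2\Nmax^{-1}\|F_i\|_b\|F_j\|_b\|F_k\|_0$.
\end{lemma}

\begin{proof}
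Assume that $N_i\le N_j$. If $N_j\le8N_i$, then $N_i\sim\Nmax$. In this case we use \eqref{CS1} and $\int_{|\zeta_i|<2N_i}w_i\,d\lambda_i\lesssim N_i^2$, which give the constant $N_i\sim N_i^2\Nmax^{-1}$.

If $N_j>8N_i$, then
\[
|J_k\xi_i|+|J_k\eta_i|\ge|\zeta_j|^2-|\zeta_i|^2\gtrsim\Nmax^2 .
\]
Applying \eqref{CS2} with $G=\xi_i$, $G=\eta_i$ and $\rho=2N_i$ gives the constant $N_i^{1/2}\Nmax^{-1}$.
\end{proof}

It suffices to prove the symmetric estimate
\begin{equation}\label{sym}
\Lambda(a)\lesssim\mathcal C\,\|F_1\|_b\|F_2\|_b\|F_3\|_b .
\end{equation}
To see this, normalize $\|F_1\|_b=\|F_2\|_b=1$ and write $\Lambda(a)=\int HF_3$, with $H\ge0$ supported in $\R\times A_{N_3}$. By duality, \eqref{sym} gives $\|H\|_{-b}\lesssim\mathcal C$. Since $K/\Nmax\le\mathcal C\Nmin^{1/4}$, Lemma \ref{crude} gives $\|H\|_0\lesssim\mathcal C\min(N_1,N_2)^3$. H\"older's inequality now yields
\[
\|H\|_{-b'}\le\|H\|_{-b}^{1-\theta}\|H\|_0^\theta\lesssim\mathcal C\min(N_1,N_2)^{3\theta},
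\]
which is Proposition \ref{tri}.

If $\Nmin=1$, then \eqref{sym} follows from Lemma \ref{crude} with $N_i=1$. So we assume that $\Nmin\ge2$, and hence $N_j\le|\zeta_j|<2N_j$ for all $j$. Introduce the vectors
\[
X=(\xi_1,\xi_2,\xi_3),\qquad Y=(\eta_1,\eta_2,\eta_3).
\]
Then $\ell=X+Y$ and $|X|^2+|Y|^2\sim\Nmax^2$. We split the domain according to whether $\min(|X|,|Y|)\le\Nmin/4$.

\subsection{High modulation}

Consider the set $E$ where $|Y|\le\Nmin/4$. The set where $|X|\le\Nmin/4$ is treated in the same way. On $E$ we have $|\xi_j|\ge\frac34N_j$ and $|\eta_j|\le\frac14N_j$. Thus
\[
|\sigma_1+\sigma_2+\sigma_3|=3|\xi_1\xi_2\xi_3+\eta_1\eta_2\eta_3|\gtrsim\Nmax^2\Nmin ,
\]
and so
\begin{equation}\label{hm}
|a|1_E\lesssim K\Nmax^{-1}\Nmin^{-1/2}\sum_{k=1}^3\la\sigma_k\ra^{1/2}1_E .
\end{equation}

For fixed $\lambda_k$ and $\eta_i$ we have $\sigma_i+\sigma_j=3\xi_k(\xi_i+\frac12\xi_k)^2+c$, where $c$ does not depend on $\tau_i$ or $\xi_i$. Since $2b>1$,
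\[
\iint w_iw_j\,d\tau_i\,d\xi_i\lesssim\int\la3\xi_kz^2+c\ra^{-2b}dz\lesssim|\xi_k|^{-1/2}\sup_{c'}\int\frac{\la z+c'\ra^{-2b}}{|z|^{1/2}}\,dz\lesssim|\xi_k|^{-1/2}.
\]
On $E$ we have $|\xi_k|\gtrsim\Nmin$ and $|\eta_i|\le\Nmin$. Therefore $\int1_Ew_iw_j\,d\lambda_i\lesssim\Nmin^{1/2}$.

Apply \eqref{CS1} to the $k$-th term of \eqref{hm}, with $\la\sigma\ra^{1/2}F_k$ in place of $F_k$. This gives \eqref{sym} on $E$, with the constant $K\Nmax^{-1}\Nmin^{-1/4}\le\mathcal C$.

\subsection{Low modulation}

It remains to treat the set $E'$ where $|X|,|Y|>\Nmin/4$. It contains all the interactions of low modulation, although we shall not use the size of the modulations.

We have $X\times Y=(P,P,P)$ and $X\cdot Y=Q$. So $3P^2+Q^2=|X|^2|Y|^2$, and
\begin{equation}\label{big}
\max(|P|,|Q|)\ge\tfrac12|X||Y|\gtrsim\Nmax\Nmin\qquad\text{on }E'.
\end{equation}
The next lemma shows that the smaller of $P$ and $Q$ can serve as a coordinate.

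\begin{lemma}\label{alg}
We have $\sum_k|J_kP|\gtrsim\Nmax^2|\ell|$. At the points where $|Q|\le|P|$, we also have $\sum_k|J_kQ|\gtrsim\Nmax^2|\ell|$.
\end{lemma}

\begin{proof}
Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. Then $P=\xi_k\eta_i-\xi_i\eta_k$ and $\xi_j^2-\xi_i^2=\xi_k(\xi_i-\xi_j)$, and similarly for $\eta$. Therefore
\begin{align*}
J_kP&=\xi_k^2(\xi_i-\xi_j)+\eta_k^2(\eta_i-\eta_j),\\
J_kQ&=\xi_k(\xi_i-\xi_j)^2-\eta_k(\eta_i-\eta_j)^2=\xi_k^3-\eta_k^3-4(\xi_1\xi_2\xi_3-\eta_1\eta_2\eta_3).
\end{align*}
Using $|X|^2=2(\xi_i^2+\xi_i\xi_j+\xi_j^2)$ and $\sum_k\xi_k^3=3\xi_1\xi_2\xi_3$, and the same relations for $Y$, we obtain
\begin{align}
|X|^2\xi_k+|Y|^2\eta_k&=2(J_jP-J_iP),\label{idP}\\
\xi_k^3-\eta_k^3&=J_kQ-\tfrac49(J_1Q+J_2Q+J_3Q).\label{idQ}
\end{align}

For the first claim, note that
\[
\big(|X|^2X+|Y|^2Y\big)\cdot\ell=\tfrac12\big(|X|^2+|Y|^2\big)|\ell|^2+\tfrac12\big(|X|^2-|Y|^2\big)^2 .
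\]
By \eqref{idP}, it follows that $\sum_k|J_kP|\gtrsim\big||X|^2X+|Y|^2Y\big|\gtrsim\Nmax^2|\ell|$.

If $|Q|\le|P|$, then $|Q|\le\frac12|X||Y|$, and so $|X-Y|^2\ge\frac12(|X|^2+|Y|^2)$. By \eqref{idQ} and the inequality $|\xi^3-\eta^3|\ge\frac14|\xi-\eta|^3$,
\[
\sum_k|J_kQ|\gtrsim|X-Y|^3\gtrsim\Nmax^3\gtrsim\Nmax^2|\ell| .\qedhere
\]
\end{proof}

Let $\rho>0$, and consider a point of $E'$. If $\min(|P|,|Q|)>\rho$, then $|PQ|\gtrsim\rho\Nmax\Nmin$ by \eqref{big}, and we use $|a|\le K$. Otherwise we use $|a|\le(K|\ell|)^{1/2}$ and apply Lemma \ref{alg} to whichever of $P$ and $Q$ has the smaller modulus. In both cases,
\[
|a|\lesssim\frac{K}{(\rho\Nmax\Nmin)^{1/2}}\,|PQ|^{1/2}+\frac{K^{1/2}}{\Nmax}\sum_{G\in\{P,Q\}}\ \sum_{k=1}^3|J_kG|^{1/2}1_{\{|G|\le\rho\}} .
\]
Lemma \ref{LW} and \eqref{CS2} now give
\[
\Lambda(a1_{E'})\lesssim\Big(\frac{K}{(\rho\Nmax\Nmin)^{1/2}}+\frac{(K\rho)^{1/2}}{\Nmax}\Big)\|F_1\|_b\|F_2\|_b\|F_3\|_b .
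\]
For $\rho=(K\Nmax/\Nmin)^{1/2}$, both terms in the bracket equal $\mathcal C$. This proves \eqref{sym}, and with it Proposition \ref{tri}. \qed

\end{document}
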